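\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{The Minimum Cost of Magnetic Order in a Superconductor:\\
A Non-Perturbative Bound Applied to TmNi$_2$B$_2$C}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have derived a lower bound on the free energy which a BCS
superconductor with a uniform gap loses in a static exchange field of
any spatial form. The bound is the Anderson--Suhl expression with the
square of the largest exchange field added to its energy denominator.
It holds to all orders in the field and the gap, at all temperatures,
and for any band structure and non-magnetic disorder. It covers both of
the effects which were fitted separately in TmNi$_2$B$_2$C, the
screening of the RKKY interaction and the superzone effect. In a clean
metal every helix attains the bound at $T_c$, and a rapidly turning
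helix exceeds it by at most 25\% at any temperature. The energy cost of
coexistence in a clean ferromagnetic superconductor, minimized over all
three-dimensional structures, is thereby fixed within a factor of 1.17
for isotropic moments and 1.62 for Ising moments.
\end{abstract}

\maketitle

A singlet superconductor and an ordered lattice of local moments can
share a crystal only if each adjusts to the other. The rare-earth
borocarbides display this adjustment particularly clearly, because their
magnetic and superconducting energies are comparable. The $4f$ moments
act on the conduction electrons as an exchange field. This field breaks
Cooper pairs, and the response of the electrons to it is also the source
of the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction which orders the
moments.

TmNi$_2$B$_2$C is superconducting below 11 K. Below 1.5 K its Ising-like
moments form a partly squared-up wave with the short wave vector
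$\bm Q_F=(0.094,0.094,0)$ \cite{lynn}. N\o rgaard {\it et al.}\
\cite{norgaard} found that an in-plane field replaces this structure by
one at $\bm Q_A=(0.48,0,0)$. They described the phase diagram by two
independently fitted effects: the Anderson--Suhl screening \cite{as} of
the RKKY interaction at small $q$, and a loss of condensation energy
caused by the superzone gaps at $\bm Q_A$, taken to be linear in the
ordered moment. The $\bm Q_A$ order was later traced to a quadrupolar
transition \cite{andersen}, but the two effects have remained the basis
for analyzing the superconducting state \cite{jh}.

The question left open is how little a magnetic structure can cost the
superconductor. Linear response \cite{as,review} treats all structures,
but in a clean metal it requires an exchange field $h$ smaller than the
gap $\Delta$, whereas the estimate for the Tm system is
$h\approx3\Delta$ \cite{kulic}. Beyond linear response the free energy
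has been calculated for chosen structures: the helix \cite{brk},
parallel domains \cite{bbkp}, and simple antiferromagnets \cite{afm}.
Recent work on disordered junctions optimizes within the family of
conical helices \cite{levin}. Such calculations bound the equilibrium
free energy only from above, and they cannot exclude that a multi-$\bm Q$
or irregular structure is much cheaper. A comparison with all patterns
has now been achieved for Ising domains with a screened Coulomb
interaction \cite{reggiani}, but it presupposes an energy which is
quadratic in the moments.

In this letter we prove a bound from below, valid for every structure
and to all orders in $h$ and $\Delta$. It is a quantitative converse of
Anderson's theorem \cite{anderson}, and to our knowledge it has not been
given before. We first derive it and then show that it is nearly
attained by helices and, less closely, by square waves. Finally we use
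it to bracket the ground-state energy and return to the Tm compound.

The calculation rests on three assumptions ($\hbar=k_B=1$). 1) The
electrons have a one-particle Hamiltonian $H_0$ which is even under time
reversal and otherwise arbitrary. It may include several bands,
spin-orbit coupling and impurities. We keep the $n$ states, with
energies $\varepsilon_k$, in a shell of width $W\gg h,\Delta,T$ around
the Fermi level. In a unit volume $n=2NW$, where $N$ is the density of
states per spin. 2) The moments are static and produce a perturbation
$V$ which is odd under time reversal and has eigenvalues between $-h$
and $h$. If $V=\bm h(\bm r)\cdot\bm\sigma$ we may take
$h=\max|\bm h(\bm r)|$, since the restriction to the shell cannot
increase the norm. 3) Time-reversed states are paired by a uniform gap
$\Delta$. As usual in weak-coupling theory, the distance to the Fermi
level is integrated out at constant $N$. Precisely, the free-energy
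difference at each Matsubara frequency is integrated over the chemical
potential $\mu$ and divided by $W$.

We write the free energy of the superconducting state as
\begin{equation}
F_s=F_n+F_0(\Delta)+P .
\label{split}
\end{equation}
Here $F_n$ belongs to the normal metal with the same magnetic structure
and includes the normal RKKY energy. $F_0$ is the BCS free-energy
difference in the absence of moments, and $P$ is the cost of
coexistence. Let $\omega$ run over the positive Matsubara frequencies,
and define $\Omega=(\omega^2+\Delta^2)^{1/2}$ and
$\nu_{kl}=(\varepsilon_k-\varepsilon_l)/2$. Our main result is
\begin{equation}
P\ge P_-=\sum_\omega\frac{2\pi NT\Delta^2}{n\,\Omega}
\sum_{kl}\frac{|V_{kl}|^2}{\Omega^2+h^2+\nu_{kl}^2}.
\label{main}
\end{equation}
Without the $h^2$ in the denominator, $P_-$ is the linear-response value
of $P$ \cite{as,review}. Apart from the number $h$, it involves only the
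spectrum of $V$ in the unperturbed normal metal.

The proof begins by reducing $P$ to an eigenvalue problem. The
Bogoliubov--de Gennes matrix
${\cal H}=(H_0-\mu)\tau_3+V+\Delta\tau_1$ contributes
$-T\sum_\omega\ln|\det({\cal H}-i\omega)|$ to the free energy. We
multiply ${\cal H}-i\omega$ by $i\tau_3$ and rotate about $\tau_2$ so
that $\tau_3\to\tau_1$. The result is ${\cal M}-i\mu$, where
\begin{equation}
{\cal M}=\begin{pmatrix} iH_0&\omega+i\Delta+iV\\
\omega-i\Delta+iV& iH_0\end{pmatrix}.
\end{equation}
Let $\lambda_j$ be its $2n$ eigenvalues, and put
\begin{equation}
L=\frac1{2n}\sum_j|{\rm Re}\,\lambda_j| .
\end{equation}
With symmetric limits of integration,
$\int d\mu\,\ln|(\lambda-i\mu)/\mu|=\pi|{\rm Re}\,\lambda|$. At
$\Delta=0$ we have $L=\omega$ for every $V$, and at $V=0$ we have
$L=\Omega$. Hence $F_s-F_n=\Delta^2/g-4\pi NT\sum_\omega(L-\omega)$,
where $g$ is the pairing constant and the sum has the usual cut-off.
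Subtracting the value at $V=0$ gives
\begin{equation}
P=4\pi NT\sum_\omega(\Omega-L).
\label{PL}
\end{equation}

Next we obtain a variational principle for $L$. Let $X$ be the Hermitian
part of $S{\cal M}S^{-1}$, for any invertible $S$. In a unitary basis in
which $S{\cal M}S^{-1}$ is triangular, the diagonal elements of $X$ are
${\rm Re}\,\lambda_j$. Therefore
\begin{equation}
L^2\le\frac1{2n}\sum_j({\rm Re}\,\lambda_j)^2\le\frac1{2n}{\rm Tr}\,X^2 .
\label{schur}
\end{equation}
This is Schur's inequality, and optimizing it over similarity
transformations is a classical device \cite{mirsky}. We choose
$S={\rm diag}(e^{-G/2},e^{G/2})$, where $G$ is a Hermitian $n\times n$
matrix with eigenvalues $\beta_i$. In the eigenbasis of $G$, and with
$\beta^\pm_{ij}=(\beta_i\pm\beta_j)/2$, the two diagonal blocks of $X$
have the elements $\mp i(H_0)_{ij}\sinh\beta^-_{ij}$. The upper right
block has the elements
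$(\omega+i\Delta)\delta_{ij}\cosh\beta_i-iV_{ij}\sinh\beta^+_{ij}$.
Equation (\ref{schur}) then reads
\begin{align}
nL^2\le{}&\sum_i\left[\Omega^2\cosh^2\beta_i
-\Delta V_{ii}\sinh2\beta_i\right]\nonumber\\
&+\sum_{ij}|V_{ij}|^2\sinh^2\beta^+_{ij}\nonumber\\
&+\sum_{ij}|(H_0)_{ij}|^2\sinh^2\beta^-_{ij}.
\label{var}
\end{align}

The last step is to bound this expression by a quadratic form in
$Z=\frac12\sinh2G$. The eigenvalues of $Z$ are
$z_i=\sinh\beta_i\cosh\beta_i$, and $Z$ may be any Hermitian matrix.
Three inequalities are needed. a) $\sinh^2\beta_i\le z_i^2$, so that
$\cosh^2\beta_i\le1+z_i^2$. b) By convexity
$\sinh^2\beta^+_{ij}\le(z_i^2+z_j^2)/2$, while
$\sum_j|V_{ij}|^2=(V^2)_{ii}\le h^2$. The second line of
Eq.~(\ref{var}) is thus at most $h^2\,{\rm Tr}\,Z^2$. c)
$|z_i-z_j|=\cosh2\beta^+_{ij}\,|\sinh2\beta^-_{ij}|
\ge2|\sinh\beta^-_{ij}|$. The third line is thus at most one quarter of
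the squared Hilbert--Schmidt norm of $[H_0,Z]$. All the terms are now
independent of the basis, and in the eigenbasis of $H_0$
\begin{equation}
nL^2\le n\Omega^2-2\Delta\,{\rm Tr}\,VZ
+\sum_{kl}(\Omega^2+h^2+\nu_{kl}^2)|Z_{kl}|^2 .
\end{equation}
The Hermitian choice $Z_{kl}=\Delta V_{kl}/(\Omega^2+h^2+\nu_{kl}^2)$
gives
\begin{equation}
\Omega^2-L^2\ge\frac{\Delta^2}{n}\sum_{kl}
\frac{|V_{kl}|^2}{\Omega^2+h^2+\nu_{kl}^2}.
\label{L2}
\end{equation}
Since $\Omega-L\ge(\Omega^2-L^2)/2\Omega$, Eqs.~(\ref{PL}) and
(\ref{L2}) prove Eq.~(\ref{main}). If the problem separates into blocks,
such as uncoupled sheets of the Fermi surface, the proof applies to each
block with its own $\Delta$ and $h$.

Two consequences hold with the same generality. At small $\Delta$ we have
$F_0\simeq N\Delta^2\ln(T/T_{c0})$, where $T_{c0}$ refers to $V=0$. The
temperature at which the normal state becomes unstable therefore obeys
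\begin{equation}
\ln\frac{T_{c0}}{T_c}\ge\sum_\omega\frac{2\pi T_c}{n\,\omega}\sum_{kl}
\frac{|V_{kl}|^2}{\omega^2+h^2+\nu_{kl}^2}.
\label{tc}
\end{equation}
At $T=0$ we have $F_0=N\Delta^2[\ln(\Delta/\Delta_0)-\frac12]$. The
ratio $P_-/\Delta^2$ decreases with $\Delta$, whereas $P_-$ itself
increases, as is seen by using $\omega/\Delta$ as the integration
variable. Put $x=2P_-(\Delta_0)/N\Delta_0^2$. For $\Delta\le\Delta_0$ it
follows that $F_0+P\ge N\Delta^2[\ln(\Delta/\Delta_0)+(x-1)/2]$, and for
$\Delta\ge\Delta_0$ the function $F_0+P_-$ is increasing. The
self-consistent condensation energy is therefore limited by
\begin{equation}
F_n-\min_\Delta F_s\le\tfrac12N\Delta_0^2\,e^{-x}.
\label{cond}
\end{equation}

We now specialize to a clean metal with one band and
$\bm h(\bm r)=\sum_{\bm q}\bm h_{\bm q}e^{i\bm q\cdot\bm r}$. Then
$P_-=\sum_{\bm q}|\bm h_{\bm q}|^2K(\bm q)$, with
\begin{equation}
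K(\bm q)=\sum_\omega\frac{2\pi NT\Delta^2}{\Omega}
\int\frac{p_{\bm q}(\nu)\,d\nu}{\Omega^2+h^2+\nu^2},
\label{K}
\end{equation}
where $p_{\bm q}$ is the distribution of
$\nu=(\varepsilon_{\bm k+\bm q}-\varepsilon_{\bm k})/2$ in the shell.
Its value at zero is the nesting function,
$p_{\bm q}(0)=(2/N)\sum_{\bm k}\delta(\varepsilon_{\bm k})
\delta(\varepsilon_{\bm k+\bm q})$, with energies measured from the
Fermi level. For a spherical Fermi surface with velocity $v$, and
$q\ll k_F$, $p_{\bm q}=1/vq$ in the interval $|\nu|<vq/2$. We call a
modulation {\it fast} if $p_{\bm q}$ varies only on a scale much larger
than $h$, $\Delta$ and $T$. Statements about fast modulations refer to
the leading order in this ratio. In that case
\begin{equation}
K(\bm q)=Np_{\bm q}(0)\,\Gamma,\qquad
\Gamma=\sum_\omega\frac{2\pi^2T\Delta^2}{\Omega\sqrt{\Omega^2+h^2}}.
\label{fast}
\end{equation}
At $T=0$ the sum becomes a complete elliptic integral,
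\begin{equation}
\Gamma=\frac{\pi^2\Delta^2}{2\,{\rm agm}(\Delta,\sqrt{\Delta^2+h^2})},
\label{agm}
\end{equation}
where agm is the arithmetic-geometric mean. $\Gamma$ changes from the
Anderson--Suhl value $\pi^2\Delta/2$ at $h\ll\Delta$ to
$\pi(\Delta^2/h)\ln(4h/\Delta)$ at $h\gg\Delta$.

To see how much the bound gives away, we compare it with the exactly
solvable helix \cite{brk}. A helix of amplitude $h$ couples
$\bm k\!\uparrow$ only to $\bm k+\bm Q\!\downarrow$, so ${\cal M}$
separates into $4\times4$ blocks. Up to an imaginary shift, their
eigenvalues satisfy
$\lambda^2=\Omega^2-h^2-\nu^2\pm2i(\Omega^2\nu^2+\omega^2h^2)^{1/2}$.
All four have the same $|{\rm Re}\,\lambda|=L$, which obeys
\begin{equation}
(\Omega^2-L^2)(L^2+h^2+\nu^2)=h^2\Delta^2 .
\label{helix}
\end{equation}
Thus Eq.~(\ref{main}) is an equality to order $\Delta^2$, and
Eq.~(\ref{tc}) is an equality, for every helix and every $h$. The $h^2$
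in the denominator cannot be replaced by anything smaller. Moreover,
$\sum_{\bm q}|\bm h_{\bm q}|^2=h^2$ for any structure with moments of
fixed length. Its $\Delta^2$ coefficient is then at least a weighted mean
of those of the helices with the same wave vectors. No such structure
has a higher $T_c$ than the best of these helices.

At finite $\Delta$ it is convenient to define
$E=a+ib=[(\omega+ih)^2+\Delta^2]^{1/2}$ with $a,b\ge0$. Then
\begin{equation}
\Omega^2+b^2=a^2+h^2,\quad(\Omega^2-a^2)(\Omega^2+b^2)=h^2\Delta^2 .
\label{ab}
\end{equation}
The quantity $\eta=1-a^2/\Omega^2$ lies between 0 and 1 and satisfies
\begin{gather}
\eta\le\frac{\min(h^2,\Delta^2)}{\Omega^2},\qquad
\frac{2\Omega}{\Omega+a}\le1+\eta,\nonumber\\
\Omega^2+h^2=\Omega^2+b^2+\eta\Omega^2 .
\label{eta}
\end{gather}
Equation (\ref{helix}) may be written
$\nu^2=(L^2-a^2)(L^2+b^2)/(\Omega^2-L^2)$. For a fast helix we need
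$I=\int(\Omega-L)\,d\nu=2\int_a^\Omega|\nu|\,dL$. The substitution
$L^2=a^2\cos^2\theta+\Omega^2\sin^2\theta$, followed by the
Cauchy--Schwarz inequality, gives
\begin{align}
I&=2(\Omega^2-a^2)\int_0^{\pi/2}\!\sin^2\theta\,
\sqrt{1+b^2/L^2}\;d\theta\nonumber\\
&\le\frac\pi2(\Omega^2-a^2)
\left[1+\frac{2b^2}{\Omega(\Omega+a)}\right]^{1/2},
\end{align}
where we used
$\int_0^{\pi/2}L^{-2}\sin^2\theta\,d\theta=\pi/[2\Omega(\Omega+a)]$. The
corresponding term in $P_-$ is
$I_-=\pi h^2\Delta^2/(2\Omega\sqrt{\Omega^2+h^2})$. By Eqs.~(\ref{ab})
and (\ref{eta}),
\begin{equation}
\frac I{I_-}\le
\frac{\sqrt{(\Omega^2+b^2+\eta\Omega^2)(\Omega^2+b^2+\eta b^2)}}
{\Omega^2+b^2}\le1+\frac\eta2 .
\end{equation}
Let $\bar\eta$ be the average of $\eta$ over $\omega$ with the weights
$I_-$. Replacing these weights by $\Omega^{-2}$ favors the low
frequencies and can only raise the average of $\Delta^2/\Omega^2$. Using
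$\sum_\omega\Omega^{-2}=\tanh(\Delta/2T)/4T\Delta$ and its derivative
with respect to $\Delta$, we find
\begin{equation}
\bar\eta\le\frac12\min\!\left(1,\frac{h^2}{\Delta^2}\right)
\left[1-\frac{\Delta/T}{\sinh(\Delta/T)}\right]\le\frac12 .
\end{equation}
For a fast helix at any $h$, $\Delta$ and $T$, therefore,
\begin{equation}
P_-\le P\le\tfrac54P_- .
\label{54}
\end{equation}
The ratio $P/P_-$ tends to one if $h\ll\Delta$ or $\Delta\ll T$. It also
does so, logarithmically, if $h\gg\Delta$, because the sum is then
dominated by $\omega\gg\Delta$.

The corresponding Ising structure is the square wave $\pm h$ with domain
width $d=\pi/Q$ \cite{bbkp}. Its harmonic $jQ$, with $j$ odd, has the
weight $8/\pi^2j^2$. For a fast modulation with $Q\ll k_F$ this gives
\begin{equation}
P_-=c\,Nh^2p_{\bm Q}(0)\,\Gamma,\qquad c=7\zeta(3)/\pi^2\approx0.853 .
\label{sq}
\end{equation}
An electron with the velocity $v_n$ normal to the walls has
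$\nu=v_nQ/2$ and crosses a domain in the time $t=\pi/2|\nu|$. With
$H_0=-iv_n\partial_x$, $L$ is the Floquet exponent of ${\cal M}\psi=0$.
The trace of the product of the transfer matrices of two adjacent
domains is given by
\begin{equation}
\cosh2Lt=|\cosh Et|^2+(\Omega^2+h^2)\left|\frac{\sinh Et}{E}\right|^2 .
\end{equation}
In terms of $\phi(u)=\sinh^2(t\sqrt u)$ this equation becomes
\begin{equation}
\phi(L^2)=\frac{(\Omega^2+b^2)\phi(a^2)-(\Omega^2-a^2)\phi(-b^2)}{a^2+b^2}.
\end{equation}
The right-hand side is the straight line through the values of $\phi$ at
$-b^2$ and $a^2$, evaluated at $\Omega^2$. Its slope is positive, so
$L\ge a$. Newton's interpolation formula and Eq.~(\ref{ab}) give
\begin{equation}
\Omega^2-L^2=h^2\Delta^2\,
\frac{\phi[-b^2,a^2,\Omega^2]}{\phi[L^2,\Omega^2]},
\label{dd}
\end{equation}
where the brackets denote divided differences.

The last ratio is at most $t^2/3$. Indeed,
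$\phi''(u)=t^4\int_0^1(1-s^2)\cosh(2ts\sqrt u)\,ds$, so that
$\phi''(u)\le\phi''(u')$ whenever $u\le u'$ and $u'\ge0$. A second
divided difference is an average of $\phi''/2$ over convex combinations
of its arguments, and the numerator is therefore at most
$\phi[0,L^2,\Omega^2]$. The Taylor coefficients of $\phi$ are positive
and satisfy $\phi_{j+1}\le t^2\phi_j/3$ for $j\ge1$. Term by term, this
implies $\phi[0,L^2,\Omega^2]\le(t^2/3)\,\phi[L^2,\Omega^2]$. Combining
the result with $L\ge a$, we obtain
\begin{equation}
\Omega-L\le\frac{h^2\Delta^2}{\Omega+a}
\min\left(\frac{\pi^2}{12\nu^2},\frac1{\Omega^2+b^2}\right).
\label{dom}
\end{equation}
The integral of the minimum over $\nu$ is
$2\pi/\sqrt{3(\Omega^2+b^2)}$. Equation (\ref{eta}) then gives
$I/cI_-\le(2/\sqrt3\,c)(1+\eta)^{3/2}$. Since
$(1+\eta)^{3/2}\le1+(2\sqrt2-1)\eta$ and $\bar\eta\le\frac12$, a fast
square wave satisfies
\begin{equation}
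P_-\le P\le2.6\,P_-
\label{26}
\end{equation}
at any $h$, $\Delta$ and $T$.

This uniform constant is generous. The limiting values follow from
Eq.~(\ref{dd}) by dominated convergence, using Eq.~(\ref{dom}). For
$h\ll\Delta$ the ratio $P/P_-$ tends to one. For $h\gg\Delta,T$ the sum
is dominated, logarithmically, by $\Delta\ll\omega\ll h$. There
$\Omega^2-L^2\to\Delta^2[1-\sin^2(ht)/(ht)^2]$, with the integral
$\pi^2h\Delta^2/3$ over $\nu$. Hence
$P/P_-\to\pi^3/21\zeta(3)\approx1.23$.

We can now minimize over all magnetic structures. Let ${\cal E}$ be the
minimum of $F_n+P$ at a given $\Delta$. Bounds on ${\cal E}$ become
bounds on the equilibrium free energy when $F_0$ is added and $\Delta$
is varied. Consider first moments of fixed length which may rotate in
space or in a plane, with
$F_n=\sum_{\bm q}|\bm h_{\bm q}/h|^2\,U(\bm q)$. The function $U$ is
arbitrary and may have competing minima. The weights add up to one, so
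the argument of Luttinger and Tisza \cite{lt} can be applied to
Eq.~(\ref{main}), although $P$ itself is not quadratic. Together with
Eq.~(\ref{54}) it gives
\begin{equation}
\min_{\bm q}\,[U+h^2K]\le{\cal E}\le\min_{\bm q}\,[U+\tfrac54h^2K],
\label{lt}
\end{equation}
where the second minimum is over fast modulations. For a ferromagnet
with $U=Aq^2$ and a spherical Fermi surface, the first minimum lies at
\begin{equation}
q_0=(Nh^2\Gamma/2Av)^{1/3},
\label{q0}
\end{equation}
which we assume to be fast. Then ${\cal E}/3Aq_0^2$ lies between 1 and
$(5/4)^{2/3}<1.17$. For the spherical Fermi surface, with
$\kappa=(\Omega^2+h^2)^{1/2}$,
\begin{equation}
K(q)=\sum_\omega\frac{4\pi NT\Delta^2}{v\,\Omega\kappa}
\int_{2\kappa/v}^\infty\frac{dy}{q^2+y^2}.
\label{yuk}
\end{equation}
This is convex in $q^2$. By Jensen's inequality, the root-mean-square
wave number $rq_0$ of any minimizing structure obeys
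$(r^2+2/r)/3\le(5/4)^{2/3}$, which requires $0.65<r<1.46$. At $T=0$,
Eq.~(\ref{q0}) is the Anderson--Suhl wave number multiplied by
$[\Delta/{\rm agm}(\Delta,\sqrt{\Delta^2+h^2})]^{1/3}$.

For an Ising ferromagnet the field is $hu(\bm r)$ with $u=\pm1$, and
$F_n=\sigma/d$, where $\sigma$ is the wall tension and $1/d$ is the wall
area per unit volume. Here we use a theorem of Reggiani \cite{reggiani}.
It states that for all positive $y$ and $d_1$ there is a $J>0$ such that
$J/d+\sum_{\bm q}|u_{\bm q}|^2/(q^2+y^2)$, for any pattern periodic in a
cubic box, is at least its value for the square wave of width $d_1$. We
set $d_1=d$ and integrate over $y$ as in Eq.~(\ref{yuk}). It follows
that every pattern has a $P$ at least as large as the $P_-$ of the
square wave with the same wall area. The latter increases with $d$ and
is given by Eq.~(\ref{sq}) in the fast regime. Using Eq.~(\ref{26}) for
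the upper bound, we obtain
\begin{equation}
1\le\frac{{\cal E}}{2\sigma/d_0}\le1.62,\qquad
d_0=\left(\frac{\pi v\sigma}{c\,Nh^2\Gamma}\right)^{1/2},
\label{ising}
\end{equation}
provided that $\pi/d_0$ is fast. The upper limit may be replaced by 1 as
$h/\Delta\to0$, and by 1.11 in the limit $h\gg\Delta,T$.

In TmNi$_2$B$_2$C the two effects of Ref.~\cite{norgaard} are two ways of
counting the same term in Eq.~(\ref{split}). Counted as a magnetic
energy, $P$ weakens the RKKY interaction. Counted as a superconducting
energy, it reduces the condensation energy. For fast modulations its
lower bound depends on the wave vector only through $p_{\bm q}(0)$,
which is enhanced at $\bm Q_F$ by the factor $1/q$ and at $\bm Q_A$ by
nesting. For a sinusoidal wave at $\bm Q_A$ with the amplitude
$h\gg\Delta_0$, Eqs.~(\ref{cond}) and (\ref{agm}) give
\begin{equation}
x\simeq\pi\,p_{\bm Q_A}(0)\,h\ln(4h/\Delta_0).
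\end{equation}
A loss linear in the moment, up to a logarithm, was postulated in
Ref.~\cite{norgaard} and is familiar from calculations for simple
antiferromagnets \cite{afm}. We find that it cannot be avoided by adding
harmonics or further wave vectors, since these only add positive terms
to $P_-$ at a given $h$. This is true whether the order is driven by
exchange or by quadrupolar forces.

The long-wavelength structure is not harmless either. As an illustration
we take a clean spherical Fermi surface and the rough estimates of
Ref.~\cite{kulic}: $h\approx3\Delta_0$,
$v/\pi\Delta_0\approx250$~\AA\ and $Q_F=0.241$~\AA$^{-1}$. The
modulation is fast, as $vQ_F/2\approx95\Delta_0$, and
${\rm agm}(1,\sqrt{10})=1.93$. A fully squared-up wave then has
$x\approx0.2$, and a sinusoidal one has $x\approx0.1$. With these
parameters at least 10 to 20\% of the condensation energy is lost
already in zero field.

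Several problems remain. At finite $\Delta$ we have bracketed the
ground-state energy, but we have not proved that the helix or the square
wave is the exact minimizer. The upper bounds are for a clean metal,
whereas Eq.~(\ref{main}) also holds with impurities. The gap has been
taken to be uniform and orbital effects have been left out, so the
flux-line lattice and the measured upper critical field are outside the
theory. Finally, the integration over $\mu$ smooths out any feature of
the nesting which is narrower than the shell.

To summarize, the Anderson--Suhl formula becomes a strict inequality
constraint on the free energy, valid to all orders, when $h^2$ is added
to its denominator. This has two consequences for a magnetic
superconductor: 1) the screening of the RKKY interaction and the
superzone effect have a common lower bound, which is fixed by the normal
state and is attained by helices at $T_c$, and 2) in a clean
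ferromagnetic superconductor no structure, however complicated, can
improve on the helix or the square wave by more than the factors given
in Eqs.~(\ref{lt}) and (\ref{ising}).

\end{document}
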